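\documentclass[aps,floatfix,prd]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\x{{\bf x}}
\def\r{{\bf r}}
\def\s{{\bf s}}
\def\u{{\bf u}}
\def\k{{\bf k}}
\def\S{{\bf S}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\U{\mathcal{U}}
\def\I{\mathcal{I}}

\title{Light Hybrid Meson Mixing through the Meson Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hybrid meson flavor mixing is examined in the Coulomb gauge constituent gluon model with every intermediate state that appears at second order in the pair creation vertex. The two-meson continuum, which had been assumed to cancel, obeys a sum rule that gives it a strength comparable to that of the glueballs. Together with the hyperfine interaction it also mixes the vector hybrid, whose predicted failure to mix has been the main conflict between the model and lattice field theory. The continuum raises the effective mass of the isoscalar vector, which is the sign seen on the lattice. This is derived at short Euclidean times for any confining potential, and at all times for harmonic confinement and many colors. The sum over all meson pairs is obtained in closed form. Normalizing to $\pi_1\to b_1\pi$ gives a splitting of 10--140 MeV at times of 0.4--0.8 fm, where the lattice value is about 140 MeV. The splitting of the vector resonance poles is predicted to have the opposite sign. Hybrids with P-wave quarks remain weakly mixed, while the small lattice splitting of the pseudoscalar hybrids is not reproduced.
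\end{abstract}

\maketitle

\section{Introduction}

Candidates now exist for an isovector and an isoscalar member of the exotic $1^{-+}$ nonet\cite{JPAC,BES}, and attention is turning to the rest of the lightest hybrid supermultiplet, $J^{PC}=(0,1,2)^{-+},\,1^{--}$\cite{Review}. Locating these states requires an understanding of how their flavor components mix.

The quarks in a hybrid form a color octet, so a spin-triplet pair can annihilate into one gluon. Isoscalar mass shifts of this kind were considered in bag models\cite{Bag} and in Coulomb gauge\cite{General}. The most detailed treatment is due to Swanson\cite{Swanson}, who computed annihilation through the Coulomb interaction and through glueballs and concluded that only the $(0,1,2)^{-+}$ states mix. Lattice field theory, however, places the lightest isoscalar vector hybrid about 140 MeV above the isovector\cite{Dudek}. Ref.~\cite{Swanson} identified this as the largest discrepancy in the model and noted that, if confirmed, it could force the quasigluon picture to be abandoned. It also pointed out that any remedy must preserve the weak mixing seen in the $0^{+-}$ and $2^{+-}$ channels.

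Mixing through the two-meson continuum\cite{Lipkin} enters at the same order. It was left out of Ref.~\cite{Swanson} on the assumption that the cancellations found by Geiger and Isgur for canonical mesons\cite{GI} also occur for hybrids. The closest earlier study of hybrid loops is that of Close and Thomas\cite{CT}, who used spin recoupling over degenerate multiplets. They argued that exotic hybrids may escape the cancellation and that vector hybrids should be ideally mixed. They also observed, for the $\eta$, that a spin-singlet state mixes once vector and pseudoscalar mesons are split. The spatial sum over intermediate states was not performed.

The purpose of this work is to remove the assumption about the continuum. We obtain exact sum rules for all second order contributions, show that the vector hybrid does mix, determine the sign of the continuum term, and sum it in closed form. The effect has the sign of the lattice result but reaches its size only at the upper end of our estimates. It also worsens the description of the pseudoscalar hybrid.

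The model is specified in the next section. Section~\ref{sect:3} derives the mixing amplitude and its sum rules, and the continuum is evaluated in Section~\ref{sect:4}. Lattice results are discussed in Section~\ref{sect:5} and resonance parameters in Section~\ref{sect:6}. Section~\ref{sect:7} concludes.

\section{Constituent Gluon Model}
\label{sect:2}

\subsection{Model Construction}

We use the model of Refs.~\cite{SS,Swanson}, with nonrelativistic quarks of mass $m$ and transverse quasigluons of energy $\omega(k)$. The terms relevant to flavor mixing at order $g^2$ are $H=H_0+V_C+V_T$. The first conserves the number of each type of constituent and is treated to all orders. Its quark potential is
\be
\sum_{i<j}c_{ij}\left[U(r_{ij})+v(r_{ij})\,\S_i\cdot\S_j\right],\qquad c_{ij}=-\frac{T_i\cdot T_j}{C_F},
\label{eq:pot}
\ee
where $C_F=(N_c^2-1)/2N_c$, so that $c_{ij}=1$ in a meson. Here $U$ confines and $v\geq 0$ is the hyperfine interaction. Spin-orbit and tensor forces are omitted.

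Let $P_f^{ai\dagger}({\bf y})$ create a pair of flavor $f$ at the point ${\bf y}$, with normalized spin and color wavefunctions $\sigma^i/\sqrt2$ and $\sqrt2\,T^a$. The pair-changing part of the quark--gluon vertex is
\be
V_T=-g\sum_f\int d^3y\,A^{ai}({\bf y})\left[P_f^{ai}({\bf y})+P_f^{ai\dagger}({\bf y})\right].
\label{eq:VT}
\ee
This is the vertex that drives hybrid decay in constituent gluon models\cite{Orsay,Farina}. Finally, $V_C$ is the Coulomb interaction evaluated with the pair-changing charge density $(i/2m)\sum_f\nabla^i(P_f^{ai\dagger}-P_f^{ai})$. Its kernel is denoted $\mathcal V(k)$ and equals $g^2/k^2$ in perturbation theory.

\subsection{Hybrid States}

The lightest multiplet, $H_1$, consists of an S-wave octet pair with wavefunction $\varphi(r)$ and a transverse electric gluon with $j_g=1$. As in Ref.~\cite{Swanson}, a product wavefunction is adopted and regarded as an eigenstate of $H_0$ with mass $M$. The gluon factor is $\sqrt{3/2}\,\chi(k)\,\epsilon_{pln}\hat k_n$, where $p$ is the polarization, $l$ is the Cartesian component of $j_g$, and $\int d^3k\,\chi^2/(2\pi)^3=1$.

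A spin-singlet pair gives the $1^{--}$ state, which is labelled $V$. A triplet pair with spin index $j$ is coupled to $l$ with a real tensor $e_{jl}$ of unit norm. This tensor is $\delta_{jl}/\sqrt3$ for $0^{-+}$, antisymmetric for $1^{-+}$, and symmetric and traceless for $2^{-+}$.

The gluon enters Eq.~\ref{eq:VT} through the mode function $G$, defined by
\be
\int\frac{d^3k}{(2\pi)^3}\,\frac{e^{i\k\cdot\x}}{\sqrt{2\omega}}\,\sqrt3\,\chi(k)\,\hat k_n=i\,x_nG(x).
\ee
For each $n$ one has $\int d^3x\,x_n^2G^2=\langle1/2\omega\rangle$, where brackets denote an average with $\chi^2$. The strength of every second order process is set by
\be
W=g^2F^2\left\langle\frac1{2\omega}\right\rangle,\qquad F=\varphi(r=0).
\ee

\section{Hybrid Flavor Mixing}
\label{sect:3}

\subsection{The Mixing Amplitude}

Consider the Euclidean amplitude for a $u\bar ug$ hybrid to become a $d\bar dg$ hybrid. To order $g^2$,
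\be
\langle H_d|e^{-t(H-M)}|H_u\rangle=-A^Ct+\int_0^tdt'\,(t-t')K(t'),\qquad
K(t)=\langle H_d|V_T\,e^{-t(H_0-M)}\,V_T|H_u\rangle,
\ee
with $A^C=\langle H_d|V_C|H_u\rangle$. The isoscalar and isovector correlators are obtained by adding this amplitude to, and subtracting it from, the diagonal one. Their effective masses therefore differ by
\be
m_{\rm eff}^{I=0}(t)-m_{\rm eff}^{I=1}(t)=2A(t),\qquad A(t)=A^C-\int_0^tdt'\,K(t').
\label{eq:A}
\ee
Writing $K(t)=\int dE\,\sigma(E)\,e^{-(E-M)t}$, the complex pole positions differ by $2\hat A$, where
\be
\hat A=A^C-\int dE\,\frac{\sigma(E)}{E-M-i0}.
\label{eq:pole}
\ee
This is the entry called $A_{nn}$ in Ref.~\cite{Swanson}, with the glueballs integrated out. It equals $A(\infty)$ below all thresholds. Above threshold $\hat A$ and $A(t)$ are different quantities, which will be important later.

One vertex in $K$ must remove the $u\bar u$ pair and the other must create the $d\bar d$ pair. They can act in either order, and the first can emit or absorb a gluon. The intermediate state is thus $gg$, $u\bar ud\bar d$, $u\bar ud\bar dgg$, or the vacuum. The last requires $J^{PC}=0^{++}$, so for $H_1$
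\be
K=K^{gg}+K^{4q}+K^Z .
\ee
Ref.~\cite{Swanson} retained $A^C$ and the lightest glueball in $K^{gg}$.

\subsection{Sum Rules}

At $t=0$ the intermediate states sum to unity, and only two contractions of the gluon operators remain. In the direct contraction the constituent gluon is a spectator, and the pair couples through the component of its spin transverse to $\k$. In the exchange contraction the constituent gluon creates the final pair and the initial pair creates the final gluon. This interchanges the indices $j$ and $p$ and reverses $\k$. The Coulomb term couples to the longitudinal spin component. Each contraction has unit color factor, and the three angular averages are
\begin{align}
B^L&=\tfrac32\,e_{jl}e_{j'l'}\int\frac{d\hat k}{4\pi}\,\hat k_j\hat k_{j'}(\delta_{ll'}-\hat k_l\hat k_{l'})=\tfrac12-\tfrac1{10}\left[1+e_{jl}e_{lj}+({\rm tr}\,e)^2\right],\nonumber\\
B^T&=1-B^L,\\
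B^X&=-\tfrac12\,e_{jl}e_{pl'}\,\epsilon_{pln}\epsilon_{jl'n}=\tfrac12\left[({\rm tr}\,e)^2-1\right].\nonumber
\end{align}
They vanish for a singlet pair and are listed in Table~\ref{tab:spin}. The $gg$ sector contains both contractions, the four-quark sector only the exchange, and the remaining sector only the direct one. Hence
\be
A^C=\frac{F^2}{4m^2}\langle k^2\mathcal V\rangle B^L,\qquad
K^{gg}(0)=W(B^T+B^X),\qquad K^{4q}(0)=WB^X,\qquad K^Z(0)=WB^T .
\label{eq:sum0}
\ee
These relations hold for any potential and any $N_c$. The first two reproduce the couplings of Ref.~\cite{Swanson}, whose Clebsch factors are $B_J=2B^L$ and $C_J^2=8(B^T+B^X)$.

\begin{table}[h]
\caption{Spin Factors for the $H_1$ Multiplet. The continuum weights are defined in Eq.~\ref{eq:w}.}
\begin{tabular}{c|ccc|ccc}
\hline\hline
$J^{PC}$ & $B^L$ & $B^T$ & $B^X$ & $w^{00}$ & $w^{01}$ & $w^{11}$\\
\hline
$1^{--}$ & 0 & 0 & 0 & 0 & $-1/2$ & $1/2$\\
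$0^{-+}$ & 0 & 1 & 1 & 0 & 1 & 0\\
$1^{-+}$ & $1/2$ & $1/2$ & $-1/2$ & $-1/4$ & $1/4$ & $-1/2$\\
$2^{-+}$ & $3/10$ & $7/10$ & $-1/2$ & 0 & $1/4$ & $-3/4$\\
\hline\hline
\end{tabular}
\label{tab:spin}
\end{table}

The Geiger--Isgur cancellation rests on the vanishing of the closure sum $K^{4q}(0)$. This sum fails to vanish when the original pair has the quantum numbers of the created pair, which for canonical mesons singles out the scalars\cite{GI}. Eq.~\ref{eq:sum0} shows that all three spin-triplet $H_1$ hybrids are exceptions of this kind. In units of $W$ the continuum strengths for $J=0,1,2$ are $(1,-\frac12,-\frac12)$, while the glueball strengths are $(2,0,\frac15)$.

A check is provided by free constituents with slow quarks. The three excitation energies are then $\omega-2m$, $2m-\omega$, and $2m+\omega$. The exchange terms cancel between the first two sectors and Eq.~\ref{eq:pole} becomes
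\be
\hat A=g^2F^2\left[\frac{B^L}{4m^2}+B^T\left\langle\frac1{4m^2-\omega^2}\right\rangle\right]\ \longrightarrow\ \frac{\pi\alpha_sF^2}{m^2}\qquad(m\gg\omega).
\ee
The limit is independent of $J$ and is the known annihilation term of nonrelativistic QCD\cite{Pineda}. If only $A^C$ and $K^{gg}$ are kept, the result depends on $J$ and scales as $1/m$. The omitted sectors are therefore needed for consistency.

\subsection{Vector and P-wave Hybrids}

Label $u,\bar u,d,\bar d$ as $1,2,3,4$. Let $\r=\r_1-\r_2$, $\s=\r_3-\r_4$, and let $\x$ be the separation of the centers of the two pairs. Up to a phase, the four-quark part of $V_T|H_u\rangle$ is
\be
\frac g{\sqrt2}\,\varphi(r)\,\delta^3(\s)\,\epsilon_{pln}\,x_nG(x),
\label{eq:ket}
\ee
where pair 34 has spin index $p$ and the two octets are coupled to a singlet. The state $V_T|H_d\rangle$ follows on exchanging the pair spins and taking $\r\leftrightarrow\s$, $\x\to-\x$. The last step gives a minus sign.

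For the vector hybrid $A^C$ and $K^{gg}$ vanish, because a singlet pair cannot annihilate through these vertices. The four-quark states have pair spins $(0,1)$ and $(1,0)$, so they are orthogonal. They are, however, connected by the hyperfine interaction between the pairs. The operator $\S_1-\S_2$ turns a singlet into a triplet with unit amplitude, which gives
\be
\langle\S_1\cdot\S_3\rangle=\langle\S_2\cdot\S_4\rangle=-\langle\S_1\cdot\S_4\rangle=-\langle\S_2\cdot\S_3\rangle=\tfrac14 .
\ee
Pair 14 is a color singlet with probability $1-1/N_c^2$, and an octet has $c=-1/(N_c^2-1)$. Color neutrality requires $c_{12}+c_{13}+c_{14}=1$. The expectation values are therefore
\be
c_{14}=c_{23}=\frac{N_c^2-2}{N_c^2-1},\qquad c_{13}=c_{24}=\frac2{N_c^2-1}.
\label{eq:color}
\ee
The two delta functions set all four distances between the pairs equal to $x$. Including the sign from $\x\to-\x$, the matrix element of $H_0$ is $\frac12(c_{14}-c_{13})W\bar v$, where $\bar v$ is the average of $v(x)$ with weight $x^2G^2$. Thus $K_V^{4q}$ starts as $-t$ times this quantity, and
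\be
2A_V^{4q}(t)=\frac12\,\frac{N_c^2-4}{N_c^2-1}\,W\bar v\,t^2+o(t^2).
\label{eq:sum1}
\ee
This result does not depend on $U$. It shows that the selection rule against vector mixing fails, and that the continuum initially raises the isoscalar. The color factor is $5/8$ for three colors and vanishes for two, as expected for a process that needs $d^{abc}$.

The multiplets $H_2$, $H_3$, and $H_4$, which contain the $0^{+-}$ and $2^{+-}$ states, have a P-wave pair. The ket is then odd in $\r$, while the bra is supported at $\r=0$. Laplacians preserve this parity, and multiplication by a potential preserves the zero at $\r=0$. A nonzero overlap therefore needs a potential followed by $\nabla_r^2$. The same argument applied to the bra needs a potential preceded by $\nabla_s^2$. At least three powers of $H_0$ are required, so $K^{4q}=O(t^3)$ for smooth $U$ and $v$.

The continuum thus produces a hierarchy. Its contribution to the splitting begins at order $t$ for the $(0,1,2)^{-+}$ hybrids, at order $t^2$ for the vector, and no earlier than order $t^4$ for P-wave hybrids.

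\section{The Meson Continuum}
\label{sect:4}

\subsection{Spin Recoupling}

We now work at leading order in $1/N_c$, where $c_{14}=c_{23}=1$ and the other color factors vanish. The four quarks form two free mesons with internal coordinates $\bm\rho_B=\r_1-\r_4$ and $\bm\rho_C=\r_3-\r_2$ and separation ${\bf R}$:
\be
\bm\rho_B=\u+\x,\qquad\bm\rho_C=\u-\x,\qquad\u=\tfrac12(\r+\s),\qquad{\bf R}=\tfrac12(\r-\s).
\ee
For meson spins $S$ and $S'$ one has $H_0=h_S(\bm\rho_B)+h_{S'}(\bm\rho_C)+p_R^2/2m$. Define the spatial kernels (with no sum on $n$)
\be
\K^{SS'}(t)=g^2\,\langle\delta^3(\r)\,\varphi(s)\,x_nG\,|\,e^{-t(H_0-M)}\,|\,\delta^3(\s)\,\varphi(r)\,x_nG\rangle .
\ee
Exchanging the mesons shows that $\K^{01}=\K^{10}$, so that
\be
K^{4q}=w^{00}\K^{00}+w^{01}\K^{01}+w^{11}\K^{11}.
\label{eq:w}
\ee

The weights follow from the spin overlap $\frac14{\rm tr}[\Gamma_B\Gamma_{12}\Gamma_C\Gamma_{34}]$, where each $\Gamma$ is $1$ or a Pauli matrix. For the vector hybrid the meson spins $(01)$, $(10)$, $(11)$ occur with probabilities $\frac14,\frac14,\frac12$. Exchanging $\Gamma_{12}$ and $\Gamma_{34}$ multiplies their amplitudes by $+,+,-$.

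For the triplet hybrids the exchange gives $(-1)^{S_T}$, where $S_T$ is the total quark spin. The probabilities of $S_T=0,1,2$ are fixed by $p_0=\frac16|e_{jl}\epsilon_{jln}|^2$ and $p_0-p_1+p_2=-B^X$. They are $(0,1,0)$, $(\frac13,\frac14,\frac5{12})$, and $(0,\frac14,\frac34)$ for $J=0,1,2$. The trace shows that $S_T=0$ is $\frac34$ $(00)$ and $\frac14$ $(11)$, that $S_T=1$ is shared equally by $(01)$ and $(10)$, and that $S_T=2$ is pure $(11)$.

Including the sign from $\x\to-\x$ gives the weights in Table~\ref{tab:spin}. Each row sums to $B^X$, as Eq.~\ref{eq:sum0} requires. In particular,
\be
2A_V^{4q}(t)=\int_0^tdt'\,\D(t'),\qquad\D\equiv\K^{01}-\K^{11}.
\label{eq:D}
\ee

\subsection{Sign of the Vector Amplitude}

Let the mesons be oscillators with level spacing $\Omega$ and ground state $\exp(-\beta^2\rho^2/2)$, where $\beta^2=m\Omega/2$. Lengths are measured in units of $1/\beta$, and $\tau=\Omega t$. We assume that $G\geq0$ and that $\varphi$ is a positive superposition of Gaussians. Two treatments of the hyperfine interaction are considered.

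(a) The potential $v$ is a positive superposition of Gaussians and is kept to first order. This covers the Gaussian and Yukawa forms used in Ref.~\cite{Swanson}.

(b) The pseudoscalar ground state is lowered by an arbitrary $\Delta>0$ without changing its wavefunction, $h_0=h_1-\Delta|1S\rangle\langle1S|$. Using split masses with common wavefunctions is standard in loop calculations\cite{BS}.

We show that {\it $\D(t)>0$ for all $t>0$ in both cases}.

The difference $e^{-th_0}-e^{-th_1}$ equals $\int_0^tdt_1\,e^{-(t-t_1)h}\,v\,e^{-t_1h}$ in case (a), where $h$ is the spin-independent Hamiltonian. In case (b) it equals $(e^{\Delta t}-1)e^{-m_\rho t}|1S\rangle\langle1S|$. Collect initial and final coordinates into two-component objects, such as $\underline u=(\u,\u')$. Then $\D$ is a positive superposition of integrals
\be
\int d\underline u\,d\underline x\ \x\cdot\x'\,G(x)G(x')\,
\exp\left[-\tfrac12\left(\underline\rho_B^TM_B\,\underline\rho_B+\underline\rho_C^TM_C\,\underline\rho_C+\underline u^T\Lambda\,\underline u\right)\right].
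\ee
The oscillator propagator of meson $C$ gives
\be
M_C=\frac1{\sinh\tau}\begin{pmatrix}\cosh\tau&-1\\-1&\cosh\tau\end{pmatrix}.
\ee
The delta functions set ${\bf R}=\u$ and ${\bf R}'=-\u'$. The matrix $\Lambda\geq0$ comes from $\varphi(2u)\varphi(2u')$ and from the free propagator, which is proportional to $\tau^{-3/2}\exp[-(\u+\u')^2/\tau]$.

Integrating over $\underline u$ leaves $\exp(-\frac12\underline x^TQ\underline x)$, with
\be
Q=\Sigma-\Theta(\Sigma+\Lambda)^{-1}\Theta,\qquad\Sigma=M_B+M_C,\qquad\Theta=M_B-M_C .
\ee
Averaging over $\x'\to-\x'$ makes the integrand a nonnegative function times $\x\cdot\x'\sinh(-Q_{12}\,\x\cdot\x')$. It is therefore enough to show that $Q_{12}<0$.

In case (a), insert $e^{-\varsigma^2\rho^2}$ between two propagators of duration $\tau_1$ and $\tau_2=\tau-\tau_1$. The intermediate integral gives
\be
M_B={\rm diag}(\coth\tau_1,\coth\tau_2)-\frac{\nu\nu^T}{\coth\tau_1+\coth\tau_2+2\varsigma^2},\qquad\nu_i=\frac1{\sinh\tau_i}.
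\ee
This reduces to $M_C$ when $\varsigma=0$, so $\Theta=\theta\,\nu\nu^T$ for a number $\theta$. Both $M_B$ and $M_C$ have negative off-diagonal elements, hence
\be
Q_{12}=\Sigma_{12}-\theta^2\nu_1\nu_2\;\nu^T(\Sigma+\Lambda)^{-1}\nu<0 .
\ee

In case (b), $M_B=1$. In the basis $(1,\pm1)/\sqrt2$ the matrix $M_C$ is diagonal, with entries $\lambda_+=\tanh(\tau/2)<1$ and $\lambda_-=\coth(\tau/2)>1$. Since $\Lambda\geq0$, the matrix inequalities $\Sigma-\Theta\Sigma^{-1}\Theta\leq Q\leq\Sigma$ hold. Therefore
\be
Q_{++}\leq1+\lambda_+<2<\frac{4\lambda_-}{1+\lambda_-}\leq Q_{--},
\ee
and $Q_{12}=\frac12(Q_{++}-Q_{--})<0$. This completes the proof.

Setting $\Theta=0$ shows in the same way that $\K^{11}>0$ for spin-independent forces and in case (b). Unequal quark masses leave the two mesons with equal reduced masses and only change $\Lambda$ and the hybrid wavefunctions. The light--strange kernel therefore has the same sign.

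For a general potential, case (b) also gives $\D>0$ at long times if the P-wave is the first excited meson level, as it is for the Cornell potential\cite{BGM}. Mesons with identical spatial wavefunctions do not couple to Eq.~\ref{eq:ket}, which is odd under $\bm\rho_B\leftrightarrow\bm\rho_C$. This is the familiar hybrid selection rule\cite{Orsay,Page}. The lowest threshold is then $1S+1P$. At zero relative momentum its initial and final couplings are equal, so it contributes a square, which we assume does not vanish accidentally. A local $v$ opens the $\rho\pi$ channel at second order, and our argument does not cover that term.

\subsection{Sum over Meson Pairs}

Case (b) can be solved explicitly for $\varphi\propto e^{-ar^2/4}$ and $G\propto e^{-x^2}$. Since $\rho_B^2+\rho_C^2=2(u^2+x^2)$, the two mesons are equivalent to independent oscillators in $\u$ and $\x$. The function $x_nG$ is the one-quantum state of the second. With $\epsilon=(M-2m_\rho-\Omega)/\Omega$, it follows that
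\be
\K^{11}=We^{\epsilon\tau}\,\U(e^{-\tau},\tau).
\ee
Here $\U(y,\tau)$ is the matrix element of $y^{N_u}e^{-tp_R^2/2m}$, normalized to $\U(1,0)=1$, and $N_u$ counts the quanta in $\u$.

The kernel of $y^{N_u}$ is proportional to $(1-y^2)^{-3/2}\exp(-\lambda_+u_+^2-\lambda_-u_-^2)$, where now $\lambda_\pm=(1\mp y)/(1\pm y)$ and $\u_\pm=(\u\pm\u')/\sqrt2$. The wavefunctions add $a$ to both coefficients in the exponent, and the free propagator adds $2/\tau$ to the first. The Gaussian integrals give
\be
\U(y,\tau)=\left[\frac8{(1-y^2)(a+\lambda_-)\,[2+\tau(a+\lambda_+)]}\right]^{3/2}\ \stackrel{a=1}{=}\ \left[\frac2{1+y+\tau}\right]^{3/2}.
\label{eq:U}
\ee

To obtain $\D$, write the raising operators for $\u$ and $\x$ as $(b_B^\dagger\pm b_C^\dagger)/\sqrt2$. Projecting meson $B$ onto its ground state replaces them by $\pm b_C^\dagger/\sqrt2$. Each quantum in $\u$ then contributes a factor of $\frac12$ to the matrix element. The quantum in $\x$ contributes $\frac12b_nb_n^\dagger$, which averages to $\frac12(1+N_u/3)$ over $n$. Thus
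\be
\D=We^{\epsilon\tau}\left(e^{\Delta t}-1\right)\I(\tau),\qquad
\I(\tau)=\frac12\left(1+\frac y3\frac\partial{\partial y}\right)\U(y,\tau)\bigg|_{y=e^{-\tau}/2}.
\label{eq:closed}
\ee
For $a=1$ this is
\be
\I(\tau)=\sqrt2\,\frac{1+\tau+\frac14e^{-\tau}}{\left(1+\tau+\frac12e^{-\tau}\right)^{5/2}}.
\label{eq:I}
\ee
Two ground state mesons do not couple, so $\K^{00}=\K^{11}+2\D$. All four continuum kernels are now known:
\be
K_V^{4q}=-\tfrac12\D,\qquad K_0^{4q}=\K^{11}+\D,\qquad K_1^{4q}=-\tfrac12\K^{11}-\tfrac14\D,\qquad K_2^{4q}=-\tfrac12\K^{11}+\tfrac14\D .
\label{eq:all}
\ee
These expressions include every radial and orbital excitation of both mesons.

A P-wave pair has the wavefunction $\sqrt a\,r_j\varphi$. For spin-independent forces its kernel is $\K^{11}$ times a recoupling factor of modulus at most one, times
\be
\mathcal R=4a\langle u_ju_j'\rangle=\frac a{a+\tanh(\tau/2)+2/\tau}-\frac a{a+\coth(\tau/2)}=-\frac{a\tau^3}{12}+\ldots
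\label{eq:R}
\ee
The leading power agrees with the general argument of Section~\ref{sect:3}.

\section{Comparison to Lattice Computations}
\label{sect:5}

The spectrum of Ref.~\cite{Dudek} was extracted from correlators of single-meson operators at finite Euclidean times, and the vector hybrids lie well above threshold. We therefore compare it to $A(t)$ rather than to $\hat A$. This identification is an assumption, since optimized lattice operators need not create exactly the bare hybrid.

The strength $W$ can be fixed from a decay width. We take $a=1$. The $y^0$ term of $\I$ is $\sqrt2(1+\tau)^{-3/2}$ and corresponds to meson $B$ in the $1S$ level and meson $C$ in the $1P$ level. Its spectral density is $\sigma_{SP}=(W/\Omega)\sqrt{8\varepsilon/\pi}\,e^{-\varepsilon}$, where $\varepsilon\Omega$ is the energy above threshold. The $b_1\pi$ channel contributes $2w^{00}\sigma_{SP}=-\frac12\sigma_{SP}$ to $\sigma$ for the exotic hybrid, and it is forbidden for the isoscalar. Eq.~\ref{eq:pole} then implies
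\be
\Gamma(\pi_1\to b_1\pi)=2\pi\sigma_{SP}=4\sqrt{2\pi\varepsilon}\,e^{-\varepsilon}\,\frac W\Omega\approx4.2\,\frac W\Omega .
\ee
We have used $\Omega=520$ MeV and a $\pi_1$ mass of 1564 MeV\cite{JPAC}, for which $\varepsilon\approx0.37$. The lattice estimate of this width, extrapolated to physical kinematics, is 139--529 MeV\cite{Woss}. Thus $W/\Omega=33$--126 MeV. Direct evaluation with $m=335$ MeV, $\omega\approx870$ MeV, and $g^2=4\pi a_S$ gives $23\,a_S$ MeV. This is 13--48 MeV for the couplings fitted in Ref.~\cite{Swanson}, which overlaps the lower end of the range.

At $m_\pi=391$ MeV the relevant masses are $m_\rho\approx860$ MeV\cite{rho}, $m_{b_1}\approx1380$ MeV\cite{b1}, and $M\approx2190$ MeV\cite{Dudek,Swanson}. These give $\Omega=520$ MeV, $\Delta/\Omega=0.9$, and $\epsilon=-0.1$. Table~\ref{tab:num} lists the kernels of Eqs.~\ref{eq:U} and \ref{eq:closed} and their integrals, which follow from Simpson's rules on the points shown.

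\begin{table}[h]
\caption{Continuum Kernels and the Vector Hybrid Splitting.}
\begin{tabular}{cc|cc|cc|c}
\hline\hline
$\tau$ & $t$ (fm) & $\K^{11}/W$ & $\D/W$ & $\int d\tau\,\K^{11}/W$ & $\int d\tau\,\D/W$ & $2A_V^{4q}$ (MeV)\\
\hline
0 & 0 & 1 & 0 & 0 & 0 & 0\\
0.5 & 0.19 & 0.880 & 0.289 & -- & -- & --\\
1 & 0.38 & 0.702 & 0.554 & 0.87 & 0.29 & 9--36\\
1.5 & 0.57 & 0.542 & 0.806 & 1.18 & 0.63 & 21--79\\
2 & 0.76 & 0.417 & 1.076 & 1.42 & 1.09 & 36--138\\
\hline\hline
\end{tabular}
\label{tab:num}
\end{table}

The last three rows correspond to about 11--22 time slices in Ref.~\cite{Dudek}. The vector splitting is positive and amounts to tens of MeV, where the earlier prediction was zero. It reaches the lattice value of 140 MeV only for the largest width and the longest time. The continuum therefore accounts for the sign and a substantial part of the effect, but we have not shown that it accounts for all of it.

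The dependence on the pair wavefunction is mild: at fixed width, taking $a=\sqrt2$ raises $\D$ by 13\% at $\tau=1$. Corrections in $1/N_c$ may be larger, as the factor of $5/8$ in Eq.~\ref{eq:sum1} indicates. The table also omits the contribution of $K^Z$ and of three-gluon states. These lie $E\gtrsim1.5$ GeV above the hybrid, and a dimensional estimate of their effect on the vector is $W\Delta/E^2\approx0.1\,W/\Omega$.

Turning to the P-wave hybrids, Eq.~\ref{eq:R} gives $\mathcal R=-0.03$ at $\tau=1$ and $-0.07$ at $\tau=2$. Allowing for a mass 250 MeV above the vector, the spin-independent splitting at $\tau=2$ is at most about $0.13\,W/\Omega$, an eighth of the vector value. Hyperfine corrections obey the same $t^4$ suppression but have not been evaluated. This is consistent with the weak $0^{+-}$ and $2^{+-}$ mixing seen on the lattice.

For the spin-triplet states we use a common mass and radial wavefunction. At $\tau=1$, Eq.~\ref{eq:all} gives splittings of $1.0\,W/\Omega$ for $1^{-+}$ and $0.7\,W/\Omega$ for $2^{-+}$. Both add to the Coulomb term and have the sign of the lattice results.

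The pseudoscalar is not described. Positivity of $\K^{11}$ implies
\be
A_0^{4q}(t)<-2A_V^{4q}(t),
\ee
and Table~\ref{tab:num} gives a pseudoscalar splitting that is negative and five to eight times larger than the vector one. Glueballs lower the isoscalar further, whereas the lattice splitting is small\cite{Dudek,Swanson}. Thus the continuum aggravates a tension that was already present in Ref.~\cite{Swanson}. The model omits the axial anomaly, which raises flavor-singlet pseudoscalars\cite{WV}. This is a natural candidate for the missing contribution, but we have not computed it.

\section{Hybrid Phenomenology}
\label{sect:6}

Experiment measures the pole splitting, which also follows from Eq.~\ref{eq:closed}. Expanding in $y$ at $a=1$ gives
\be
\I=\sqrt2\sum_{n\geq0}\frac{(-1)^n\gamma_n\,e^{-n\tau}}{(1+\tau)^{n+3/2}},\qquad
\gamma_n=\left(1+\frac n3\right)\frac{\Gamma(n+\frac32)}{2^n\,n!\,\Gamma(\frac32)}.
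\ee
Each power of $1+\tau$ is the Laplace transform of a gamma distribution, so Eq.~\ref{eq:pole} becomes
\be
2\hat A_V^{4q}=\sqrt2\,\frac W\Omega\sum_{n\geq0}(-1)^n\gamma_n\left[\Phi_n\!\left(\epsilon+\frac\Delta\Omega-n\right)-\Phi_n(\epsilon-n)\right],
\ee
where
\be
\Phi_n(z)=\int_0^\infty\frac{d\varepsilon\;\varepsilon^{n+1/2}e^{-\varepsilon}}{\Gamma(n+\frac32)\,(\varepsilon-z-i0)}.
\ee
These functions satisfy $\Phi_0=2+2i\sqrt{\pi z}\,e^{-z}\,{\rm erfc}(-i\sqrt z)$ and $(n+\frac12)\Phi_n=1+z\Phi_{n-1}$.

With the lattice masses of the previous section, the first four terms of the sum are $-1.12+1.42i$, $-0.21$, $0.04$, and $-0.01$. Hence
\be
2\hat A_V^{4q}\approx(-1.8+2.0\,i)\,\frac W\Omega .
\label{eq:polenum}
\ee
The imaginary part makes the isoscalar narrower than the isovector by $4\,W/\Omega$. This is the $a_1\pi$ width of the isovector, a mode that is known to be important for vector hybrids\cite{CP}.

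The real part has the opposite sign to the Euclidean splitting. The $a_1\pi$ states that lie below the hybrid lower the isovector effective mass at every $t$, but they push its pole upward. At the same time, the isoscalar is pushed down by the nearby channels containing a vector meson and a spin-triplet P-wave meson.

In this model the isoscalar pole at $m_\pi=391$ MeV therefore lies below the isovector pole, by 60--230 MeV at second order. The magnitude is only indicative, since it uses nonrelativistic phase space and stable mesons and becomes comparable to $\Omega$ at the upper end. The reversal of sign can be tested with a finite volume calculation that includes two-meson operators, as has been done for the $\pi_1$\cite{Woss}.

The vector multiplet near 2100, 2200, and 2300 MeV proposed in Ref.~\cite{Swanson} took its spacing partly from the lattice levels. Eq.~\ref{eq:polenum} indicates that this spacing should not be carried over to resonance masses. Searches for the light isoscalar should therefore extend below the isovector mass.

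\section{Conclusions}
\label{sect:7}

All second order contributions to $H_1$ flavor mixing in the constituent gluon model have been identified and constrained by exact sum rules. The meson continuum does not cancel for the $(0,1,2)^{-+}$ hybrids, and it is needed to recover the heavy quark limit.

The hyperfine interaction extends the effect to the vector hybrid. The continuum raises the isoscalar effective mass at short times for any confining potential. For harmonic confinement and many colors it does so at all times, with the hyperfine interaction taken either at first order or as a ground state shift of any size. P-wave hybrids are suppressed by two further powers of the Euclidean time. Flavor mixing of the vector hybrid is therefore expected in the quasigluon picture, and its appearance on the lattice is not a reason to abandon that picture.

Two problems remain. The vector splitting is smaller than the lattice value over most of the allowed parameter range, and the pseudoscalar splitting is too large. Relativistic vertices and the axial anomaly are the obvious additions to examine. It would also be valuable to compare the disconnected vector hybrid correlator directly with Eq.~\ref{eq:closed}, which predicts a splitting that grows roughly as $t^2$ over the times accessible on the lattice.

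\end{document}
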